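\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title[Mock modular forms and $p$-adic modular forms]{A short proof that corrected mock modular forms are $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F37, 11F11}
\keywords{$p$-adic modular forms, mock modular forms, harmonic weak Maass forms, Hecke operators}

\begin{abstract}
Bringmann, Guerzhoy, and Kane showed that a mock modular form whose shadow is a newform gives rise to $p$-adic modular forms after uniquely determined corrections by Eichler integrals. We give a short proof of their theorem. The first correction is read off from a single coefficient of each Hecke relation. The second follows from the first by interchanging the roots of the Hecke polynomial.
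\end{abstract}

\maketitle

\section{Introduction and statement of results}

The mock theta functions of Ramanujan's last letter to Hardy entered the theory of modular forms through the thesis of Zwegers \cite{Zwegers}, who completed them to non-holomorphic modular forms. The natural setting for such completions is the theory of harmonic weak Maass forms of Bruinier and Funke \cite{BF}. In Zagier's terminology \cite{Zagier}, the holomorphic part $M^+=\sum_n a_M(n)q^n$ of a harmonic weak Maass form $M$ of weight $2-k$ is a \emph{mock modular form}. Its \emph{shadow} is the image of $M$ under $\xi:=2iy^{2-k}\overline{\frac{\partial}{\partial\overline z}}$, where $z=x+iy$ and $q:=e^{2\pi iz}$.

In integral weight the coefficients of $M^+$ are expected to be transcendental in general. Guerzhoy, Kent, and Ono \cite{GKO} nevertheless found $p$-adic relations between $M^+$ and its shadow. Bringmann, Guerzhoy, and Kane \cite{BGK} went on to correct $M^+$ to a $p$-adic modular form, in a sense adapted from Serre \cite{Serre}. Their theorem was reproved by Candelori and Castella \cite{CC} with de Rham cohomology and overconvergent modular forms. It has led to explicit congruences \cite{KW} and to the study of the constants in the correction \cite{Tajima}. In this paper we derive it from two standard facts, namely that $\xi$ is compatible with the Hecke operators and that modular forms have bounded denominators.

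To state the result, let $k\geq2$ and let $g=\sum_n a_g(n)q^n\in S_k(N,\chi)$ be a normalized newform. For a cusp form $h$ of weight $k$ we put
$$
h^c:=\sum_{n\geq1}\overline{a_h(n)}q^n,\qquad E_h:=\sum_{n\geq1}n^{1-k}a_h(n)q^n,
$$
the second series being the \emph{Eichler integral} of $h$. Let $M\in H_{2-k}(N,\chi)$ be any harmonic weak Maass form whose shadow is a multiple of $g^c$ (see Section \ref{FactsSection} for the notation).

Fix a prime $p$ and an embedding $\iota$ of $\overline{\Q}$ into $\C_p$, the completion of $\overline{\Q}_p$, with $\ord_p(p)=1$. Both $\C$ and $\C_p$ are algebraically closed, and they have the same transcendence degree over $\overline{\Q}$. We may therefore extend $\iota$ to a field isomorphism $\C\cong\C_p$, and we use this to identify the two fields. All limits and bounds on coefficients are $p$-adic.

As in \cite{BGK}, a series $H\in q^{-t}\C_p[[q]]$ is a \emph{$p$-adic modular form} of weight $2-k$, level $L$, and Nebentypus $\chi$ if it is a limit, uniformly in the coefficients, of weakly holomorphic modular forms in $M^!_{2-k}(L,\chi)\cap q^{-t}\overline{\Q}[[q]]$. We write $\PP(L)$ for the set of all these forms, $t$ being arbitrary.

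Suppose that $p\nmid N$, and factor
$$
X^2-a_g(p)X+\chi(p)p^{k-1}=(X-\beta)(X-\beta'),\qquad 0\leq \ord_p(\beta)\leq\ord_p(\beta')\leq k-1.
$$
For $\alpha,\delta\in\C_p$, the corrected series of \cite{BGK} are
\begin{align*}
\FF_\alpha&:=M^+-\alpha E_g,\\
\FF_\alpha^*&:=\FF_\alpha-p^{1-k}\beta'\FF_\alpha|V(p),\\
\FF_{\alpha,\delta}&:=\FF_\alpha-\delta\left(E_g-\beta E_{g|V(p)}\right).
\end{align*}
Let $b_M^*(n)$ be $n^{k-1}$ times the $n$-th coefficient of $\FF^*_{a_M(1)}$.

\begin{theorem}\label{mainthm}
Suppose that $p\nmid N$.
\begin{enumerate}
\item The series $\FF_\alpha^*$ lies in $\PP(pN)$ for one and only one $\alpha\in\C_p$, namely
\begin{equation}\label{alphaeqn}
\alpha=a_M(1)+\lim_{m\to\infty}\frac{b_M^*(p^m)}{\beta^m}.
\end{equation}
\item If $\beta\neq\beta'$ and $\ord_p(\beta')\neq k-1$, then $\FF_{\alpha,\delta}$ lies in $\PP(pN)$ for one and only one pair $(\alpha,\delta)\in\C_p^2$. Here $\alpha$ is given by \eqref{alphaeqn}, and
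\begin{equation}\label{deltaeqn}
\delta=\lim_{m\to\infty}\frac{a_{\FF_\alpha}(p^m)\,p^{m(k-1)}}{{\beta'}^m}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) This contains Theorem 1.1 of \cite{BGK}. There $M$ is assumed to be \emph{good} for $g^c$, in which case $\FF_{a_M(1)}$ has algebraic coefficients \cite[Theorem 1.1]{GKO}. The parameter $\alpha$ is then a formal sum $a_M(1)+\gamma$ with $\gamma\in\C_p$, and $\FF_\alpha$ is defined as $\FF_{a_M(1)}-\gamma E_g$. Our identification turns the formal sum into an actual sum and gives the same series, however $\iota$ is extended. The algebraicity is needed only to make sense of that formulation, and our proof does not use it.

(2) In part (2), \cite{BGK} makes the stronger assumption $\ord_p(\beta)<\ord_p(\beta')\neq k-1$. Our proof also gives the closed formula
\begin{equation}\label{closedeqn}
\delta=\frac{\beta'(\alpha-\alpha')}{\beta-\beta'},
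\end{equation}
where $\alpha'$ is the constant from part (1) with $\beta$ and $\beta'$ interchanged.
\end{remarks}

The proof in \cite{BGK} first reduces $p$-adic modularity to the vanishing of three limits of $q$-series (Proposition 3.3 of that paper). It then evaluates these limits by showing that they are Hecke eigenforms. Part (2) needs a second limiting process, which converges only after the first correction has been made. The proof in \cite{CC} instead expands a cohomology class in a basis of Frobenius eigenvectors. It is written for $N>4$ and $p\geq5$, and it also yields overconvergence, which we do not address.

We pass to level $pN$ at the outset, by $p$-stabilizing $M$ itself. At that level the coefficient of $q^{p^m}$ in $G^+|T(n)$ is just $a_G(np^m)$, for every form $G$ and every $n$. This identifies the correction in one line, and the Eichler integral appears by itself as the generating function of the eigenvalues. The argument does not depend on the ordering of $\beta$ and $\beta'$, so part (2) is a linear combination of two instances of part (1). Thus we need no vanishing criterion, second limiting process, or cohomology.

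Several ingredients come from earlier work. The Hecke relation in Lemma \ref{Heckelemma} is due to Bruinier, Ono, and Rhoades \cite{BOR}, and the device of iterating $U(p)$ on this relation comes from \cite{GKO,BGK}. Both $p$-stabilizations of the shadow are used in \cite{CC}. In level one, Kane and Waldherr \cite{KW} deduce from \cite{BGK} an explicit series for $\FF_{\alpha,\delta}$ involving the powers of both roots. The proofs below do not rely on any result of these papers.

Theorems 1.2 and 1.3 of \cite{BGK}, on shadows with complex multiplication (CM), follow quickly.

\begin{theorem}\label{CMthm}
Suppose that $p\nmid N$ and that $g$ has CM by $K$.
\begin{enumerate}
\item If $p$ splits in $K$, then the constant \eqref{alphaeqn} is zero.
\item If $p$ is inert in $K$, then $M^+-\gamma E_{g|V(p)}$ lies in $\PP(pN)$ for one and only one $\gamma\in\C_p$, namely
$$
\gamma=\lim_{m\to\infty}\frac{a_M(p^{2m+1})\,p^{(2m+1)(k-1)}}{\beta^{2m}}.
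$$
\end{enumerate}
\end{theorem}

Section \ref{FactsSection} collects the two standard facts. We prove Theorem \ref{mainthm} in Section \ref{ProofSection} and deduce Theorem \ref{CMthm} in Section \ref{CMSection}.

\section{Basic facts on Hecke operators and denominators}\label{FactsSection}

Let $L$ be a multiple of $N$, and regard $\chi$ as a character modulo $L$. We denote by $H_{2-k}(L,\chi)$ the space of harmonic weak Maass forms of weight $2-k$ on $\Gamma_0(L)$ with Nebentypus $\chi$ whose shadow is a cusp form. Such a form $G$ is the sum of
$$
G^+=\sum_{n\gg-\infty}a_G(n)q^n\qquad\text{and}\qquad G^-=\sum_{n>0}a_G^-(n)\Gamma(k-1,4\pi ny)q^{-n}.
$$
The map $\xi:H_{2-k}(L,\chi)\to S_k(L,\overline\chi)$ is antilinear. Its kernel is $M^!_{2-k}(L,\chi)$, and consists of the forms with $G^-=0$ (see \cite[Section 3]{BF}).

As usual, $G|V(d):=G(dz)$ and $G|U(d):=\frac1d\sum_{j\bmod d}G\left(\frac{z+j}{d}\right)$. In weight $w$, the Hecke operators of level $L$ are
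$$
G|T(n):=\sum_{d\mid n}\chi(d)d^{w-1}\,G|U(n/d)|V(d)\qquad(n\geq1).
$$
They preserve $H_{2-k}(L,\chi)$ and $M^!_{2-k}(L,\chi)$, and they respect the splitting $G=G^++G^-$. If $p\mid L$, then $\chi(p)=0$. Hence $T(p^m)=U(p^m)$, and
\begin{equation}\label{coefeqn}
a_{G|T(n)}(p^m)=\sum_{d\mid(n,p^m)}\chi(d)d^{1-k}a_G\!\left(\frac{np^m}{d^2}\right)=a_G(np^m).
\end{equation}
By an \emph{eigenform} we mean a cusp form $h$ with $a_h(1)=1$ and $h|T(n)=a_h(n)h$ for all $n\geq1$.

\begin{lemma}\label{Heckelemma}
Let $h\in S_k(L,\chi)$ be an eigenform, and let the shadow of $G\in H_{2-k}(L,\chi)$ be a multiple of $h^c$. Then for every $n\geq1$,
$$
R_n:=G^+|T(n)-n^{1-k}a_h(n)G^+\in M^!_{2-k}(L,\chi).
$$
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{xieqn}
\xi(G|V(d))=d^{k-1}\xi(G)|V(d),\qquad \xi(G|U(d))=d^{1-k}\xi(G)|U(d).
\end{equation}
Therefore $\xi(G|T(n))=n^{1-k}\xi(G)|T(n)=n^{1-k}\overline{a_h(n)}\,\xi(G)$, where the middle operator has weight $k$ and Nebentypus $\overline\chi$. So $G|T(n)-n^{1-k}a_h(n)G$ is in the kernel of $\xi$, and it equals its holomorphic part $R_n$.
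\end{proof}

\begin{lemma}\label{boundlemma}
Every $W\in M^!_{2-k}(L,\chi)$ has bounded coefficients. Moreover, $\PP(L)$ is the set of uniform limits of sequences in $M^!_{2-k}(L,\chi)$ whose poles at $\infty$ have bounded order. In particular, $\PP(L)$ is a $\C_p$-vector space of series with bounded coefficients.
\end{lemma}

\begin{proof}
For large $r$ the form $\Delta^rW$ lies in $S_{2-k+12r}(L,\chi)$. This space has a basis whose coefficients are algebraic integers, for instance the one formed from newforms (see \cite[Sections 4.5 and 4.6]{Miyake}). By row reduction and rescaling, we may also assume that the basis elements vanish to distinct orders at $\infty$. Dividing by $\Delta^r$, we get a finite sum $W=\sum_i c_iW_i$, where the $W_i\in M^!_{2-k}(L,\chi)$ have algebraic integer coefficients and no larger pole at $\infty$ than $W$. Thus $W$ has bounded coefficients. Since $\overline\Q$ is dense in $\C_p$, approximating the $c_i$ shows that the algebraicity condition may be dropped from the definition of $\PP(L)$.
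\end{proof}

\section{Correction at level divisible by $p$ and the proof of Theorem \ref{mainthm}}\label{ProofSection}

\begin{proposition}\label{keyprop}
Let $h$ and $G$ be as in Lemma \ref{Heckelemma}. Assume that $p\mid L$ and that $\lambda:=p^{1-k}a_h(p)$ satisfies $\ord_p(\lambda)<0$. Then the limit
$$
\alpha:=\lim_{m\to\infty}\lambda^{-m}a_G(p^m)
$$
exists, and $G^+-\alpha E_h\in\PP(L)$. For $\widetilde\alpha\neq\alpha$, the coefficients of $q^{p^m}$ $(m\geq0)$ in $G^+-\widetilde\alpha E_h$ are unbounded.
\end{proposition}

\begin{proof}
Since $R_p=G^+|U(p)-\lambda G^+$, we have
$$
G^+-\lambda^{-m}G^+|U(p^m)=-\sum_{j=0}^{m-1}\lambda^{-j-1}R_p|U(p^j)\in M^!_{2-k}(L,\chi).
$$
The coefficients of $R_p$ are bounded, $\lambda^{-j}\to0$, and $U(p)$ does not increase the pole order at $\infty$. Hence these forms converge uniformly to some $H\in\PP(L)$. The $n$-th coefficient of $G^+-H$ is
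$$
c(n)=\lim_{m\to\infty}\lambda^{-m}a_G(np^m).
$$
In particular $\alpha=c(1)$ exists. For $n\leq0$ the sequence $a_G(np^m)$ is eventually constant, so $c(n)=0$. For $n\geq1$, equation \eqref{coefeqn} shows that the coefficient of $q^{p^m}$ in $R_n$ is
$$
a_G(np^m)-n^{1-k}a_h(n)\,a_G(p^m).
$$
This is bounded in $m$, so dividing by $\lambda^m$ and letting $m\to\infty$ gives $c(n)=\alpha\, n^{1-k}a_h(n)$. Thus $H=G^+-\alpha E_h$.

Finally, $a_h(p^m)=a_h(p)^m$, so the coefficient of $q^{p^m}$ in $E_h$ is $\lambda^m$. This is unbounded while the coefficients of $H$ are bounded, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $V:=V(p)$, $\lambda:=p^{1-k}\beta$, and $\lambda':=p^{1-k}\beta'$.

(1) Consider the forms of level $pN$
$$
h:=g-\beta'g|V,\qquad G:=M-\lambda'M|V.
$$
The operator $V$ commutes with $T(n)$ for $p\nmid n$, and
$$
h|U(p)=\left(a_g(p)g-\beta\beta'g|V\right)-\beta'g=\beta h.
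$$
So $h$ is an eigenform with $a_h(p)=\beta$. By \eqref{xieqn}, the shadow of $G$ is a multiple of $g^c-\overline{\beta'}g^c|V=h^c$. Since $E_{g|V}=p^{1-k}E_g|V$, we also have $\FF_\alpha^*=G^+-\alpha E_h$. As $\ord_p(\beta)\leq\frac{k-1}2<k-1$, Proposition \ref{keyprop} applies and gives existence and uniqueness. Its formula for $\alpha$ is \eqref{alphaeqn}, because $b_M^*(p^m)/\beta^m=\lambda^{-m}a_G(p^m)-a_M(1)$.

(2) The only property of $\beta$ used in (1), besides its being a root, was $\ord_p(\beta)<k-1$. The same inequality now holds for $\beta'$. Hence there are constants $\alpha$ and $\alpha'$, the first given by \eqref{alphaeqn}, for which $\FF_\alpha|(1-\lambda'V)$ and $\FF_{\alpha'}|(1-\lambda V)$ both lie in $\PP(pN)$. Using $\FF_{\alpha'}=\FF_\alpha+(\alpha-\alpha')E_g$ and $\beta\lambda'=\beta'\lambda$, we obtain
$$
\frac{\beta\,\FF_\alpha|(1-\lambda'V)-\beta'\,\FF_{\alpha'}|(1-\lambda V)}{\beta-\beta'}
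=\FF_\alpha-\frac{\beta'(\alpha-\alpha')}{\beta-\beta'}\,E_g|(1-\lambda V).
$$
The left hand side lies in $\PP(pN)$, and the right hand side is $\FF_{\alpha,\delta}$ with $\delta$ as in \eqref{closedeqn}. This proves existence.

Conversely, let $(\alpha,\delta)$ be any pair with $\FF_{\alpha,\delta}\in\PP(pN)$. Since $g-\beta g|V$ has $p^m$-th coefficient ${\beta'}^m$, the coefficient of $q^{p^m}$ in $\FF_{\alpha,\delta}$ is
$$
s_m=a_{\FF_\alpha}(p^m)-\delta{\lambda'}^m,
$$
and this sequence is bounded. Then so is $s_m-\lambda's_{m-1}=a_{\FF_\alpha^*}(p^m)$, and the last claim of Proposition \ref{keyprop} forces $\alpha$ to be \eqref{alphaeqn}. Dividing $s_m$ by ${\lambda'}^m$ and letting $m\to\infty$ gives \eqref{deltaeqn}, which determines $\delta$.
\end{proof}

\begin{remark}
If $p\mid N$ and $\ord_p(a_g(p))<k-1$, then Proposition \ref{keyprop} applies directly to $h=g$ and $G=M$. This covers the case $a_g(p)=\pm p^{\frac k2-1}$ treated in the proof of Theorem 1.5 (2) of \cite{BGK}.
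\end{remark}

\section{The case of complex multiplication}\label{CMSection}

The one further ingredient is a quadratic twist, as in \cite[Lemma 4.1]{BGK}.

\begin{proof}[Proof of Theorem \ref{CMthm}]
Let $\psi$ be the quadratic character of $K$. Then $\psi(-1)=-1$, and $a_g(n)=0$ whenever $\psi(n)=-1$. The sum of twists $M\otimes\psi+M\otimes\psi^2$ is a harmonic weak Maass form of some higher level. Its non-holomorphic coefficients are $\left(\psi(n)^2-\psi(n)\right)a_M^-(n)$. These vanish, since $a_M^-(n)$ is a multiple of $a_g(n)$. By Lemma \ref{boundlemma}, the $a_M(n)$ with $\psi(n)=1$ are therefore bounded.

If $p$ splits, then $a_M(p^m)$ is bounded. In the notation of the proof of Theorem \ref{mainthm}, we get $\alpha=\lim_{m\to\infty}\lambda^{-m}\left(a_M(p^m)-\lambda'a_M(p^{m-1})\right)=0$.

If $p$ is inert, then $\beta'=-\beta$, so $a_g(p^{2m})=\beta^{2m}$ and $a_g(p^{2m+1})=0$. By Theorem \ref{mainthm} (2), there is a unique pair $(\eta,\gamma)$ with $M^+-\eta E_g-\gamma E_{g|V(p)}\in\PP(pN)$. The coefficients of $q^{p^{2m}}$ and $q^{p^{2m+1}}$ in this form are
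$$
a_M(p^{2m})-\eta\lambda^{2m}\qquad\text{and}\qquad a_M(p^{2m+1})-\gamma p^{1-k}\lambda^{2m},
$$
and both are bounded. Since $\psi(p^{2m})=1$, the first gives $\eta=0$. The second gives the formula for $\gamma$.
\end{proof}

\end{document}
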